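\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\fraisse}{Fra\"\i ss\'e}

\title{The classification of primitive homogeneous graphs\\ with finitely many linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the primitive homogeneous structures in a language of one graph relation and finitely many linear orders. Apart from the generically ordered local order, each of them is determined by forbidden triangles together with constraints of Henson type. With two or more orders there are continuum many. With one order, we obtain a short proof of the primitive case of Cherlin's classification of homogeneous ordered graphs.
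\end{abstract}

\section{Introduction}

A countable relational structure is \textit{homogeneous} when each isomorphism between two of its finite substructures is induced by an automorphism. By \fraisse's theorem, such structures correspond to amalgamation classes. They have been listed in several languages, among them graphs \cite{LW}, tournaments \cite{La} and directed graphs \cite{Ch98}. For languages containing a linear order, there are two main results. The homogeneous structures consisting of $n$ linear orders were determined by Cameron \cite{Ca} for $n=2$, by Braunfeld \cite{Br} for $n=3$, by Simon \cite{Si} in the primitive case, and by Braunfeld and Simon \cite{BS} in general. The homogeneous graphs with one linear order were determined by Cherlin \cite[Part I]{ChI}, answering a question of Nguyen Van Th\'e and extending work of Dolinka and Ma\v sulovi\'c \cite{DM}. His proof is a long analysis of explicit amalgamation diagrams.

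Most of the primitive structures on these lists arise by forbidding some triangles and then imposing further constraints in the manner of Henson \cite{He}. Following Cherlin \cite[\S 18B]{ChII}, we call such classes \textit{standard}; the precise meaning used here is given in Definition \ref{def:standard}. A basic problem about binary languages is to decide which primitive homogeneous structures are not standard. We solve it in the common generalization of the two settings above. An \textit{$n$-ordered graph} is a graph equipped with $n$ linear orders $<_1,\dots,<_n$.

\begin{theorem}\label{thm:main}
Let $n\geq 1$. The primitive homogeneous $n$-ordered graphs are the primitive \fraisse{} limits of standard classes, together with the ordered local orders of Definition \ref{def:local}.
\end{theorem}

To our knowledge, no classification was known for any $n\geq 2$. For each $n$, the theorem reduces the list to a computable finite set of triangle systems, to which one adds an arbitrary family of Henson constraints. The list is uncountable as soon as $n\geq2$, and contains kinds of structures that do not occur with one order.

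After describing the catalog, we show in \S\ref{sec:orders} that the orders can be amalgamated arbitrarily, so that an amalgamation problem amounts to choosing between an edge and a non-edge. This rests on Simon's theory of $\omega$-categorical linear orders \cite{Si}. In \S\ref{sec:patches} we prove that the orbits of stabilizers are connected, and study how other points distinguish two points of one orbit. In \S\ref{sec:class} we isolate the local order, using Lachlan's classification of tournaments \cite{La}. In all remaining cases we show that a $4$-cycle which can be completed on its own can be completed over any compatible base, and the theorem follows. This reduction to four points has a precedent in the ``non-complication'' theorems for multipartite graphs \cite{JTS,LT}. We do not use the classification of homogeneous graphs or of ordered graphs.

The proof uses both primitivity and the fact that there is only one graph relation, and we leave the following open.

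\begin{problem}
Classify the imprimitive homogeneous $n$-ordered graphs for $n\geq 2$. Which non-standard primitive structures appear when several graph relations are allowed?
\end{problem}

A set is \textit{$B$-definable}, for a finite set $B$, if it is invariant under the automorphisms fixing $B$ pointwise, and its images under these automorphisms are its \textit{$B$-conjugates}. A structure is \textit{primitive} if it has more than one point and its only $\emptyset$-definable equivalence relations are the two trivial ones.

\section{The catalog}

The \textit{color} of a pair $(x,y)$ of distinct points is its isomorphism type. It consists of an \textit{orthant}, recording how $x$ and $y$ compare in each order, and a \textit{bit} $xy$, which is $1$ for an edge and $0$ otherwise. To \textit{switch} is to complement the bit on all pairs whose orthant lies in a given set closed under reversal. This does not change the automorphism group.

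A \textit{two-point problem} in a class consists of two members $A\cup\{x\}$ and $A\cup\{x'\}$ that agree on $A$. A \textit{solution} is a color for $(x,x')$ making their union a member of the class. A hereditary class in which all two-point problems have solutions is an amalgamation class.

\begin{definition}\label{def:standard}
Let $\TT$ be a class of finite $n$-ordered graphs defined by forbidding some structures with two or three points. Let $H$ be a set of colors, closed under reversal, such that every two-point problem in $\TT$ has a solution outside $H$. Let $\FF$ be a set of finite structures with at least four points, all of whose pairs have colors in $H$. The class of members of $\TT$ that embed no member of $\FF$ is called \textit{standard}, and the members of $\FF$ are \textit{Henson constraints}.
\end{definition}

A solution outside $H$ creates no copy of a Henson constraint, so a standard class is an amalgamation class. For each $n$ there are finitely many pairs $(\TT,H)$. They can be computed, since a problem with no solution outside $H$ contains one with $|A|\leq 2^{n+1}$. Primitivity of the limit can be read off from the triangles of $\TT$.

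\begin{definition}\label{def:local}
A \textit{local order} is a tournament in which the in-neighbors and the out-neighbors of each vertex form transitive tournaments. Take the \fraisse{} limit of the finite local orders $(A,\to)$ equipped with $m\geq1$ arbitrary linear orders, and join $x<_1y$ by an edge when $x\to y$. An \textit{ordered local order} is any structure obtained from this $m$-ordered graph by switching and by repeating, reversing or renumbering orders.
\end{definition}

This limit is homogeneous as an $m$-ordered graph, and is primitive because it contains every triangle. We give three standard examples.

\begin{example}
Let $n\geq 2$, let $\TT$ be the class of all finite $n$-ordered graphs, and let $H$ consist of the colors with bit $1$. Fix an infinite antichain of permutations \cite{SB}, each of length at least four. For any subset of it, forbid the cliques on which $<_1,<_2$ induce a permutation from that subset. This gives continuum many primitive homogeneous $n$-ordered graphs.
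\end{example}

\begin{example}\label{ex:intervals}
Take finite families of intervals with distinct endpoints, order them by left endpoints and by right endpoints, and join disjoint intervals. The color of a pair records the arrangement of its four endpoints, so the class is defined by triangles. The two orders of its limit are not independent; compare \cite[Example 1.1]{Si}.
\end{example}

\begin{example}
The following adapts the omission quartets of \cite{JTS}. Order four points in the four ways
\[ x\,y\,x'y',\qquad x\,y'x'y,\qquad x'y\,x\,y',\qquad x'y'x\,y. \]
No two of the six pairs have equal or opposite orthants. Call $xx'$ and $yy'$ the diagonals and make the other four pairs edges. Forbid $\{x,x',y\}$ and $\{y,y',x\}$ with diagonal bit $1$, and forbid $\{x,x',y'\}$ and $\{y,y',x'\}$ with diagonal bit $0$. In a two-point problem, first amalgamate the orders. If the new pair is not in the orthant of a diagonal, give it bit $0$. If it is in the orthant of $(x,x')$, both bits can fail only when the base contains points playing the roles of $y$ and $y'$. Their orthant is then determined, and one factor already contains a forbidden triangle. The other diagonal is similar. The limit is primitive, since every triangle with two pairs of the same color is allowed.
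\end{example}

\section{Linear orders and definable cuts}\label{sec:orders}

From now on, $\Gamma$ is a primitive homogeneous $n$-ordered graph with vertex set $V$ and age $\KK$. It is $\omega$-categorical and transitive. We first recall what we need from \cite{Si}.

\begin{definition}
Let $L$ be a $\emptyset$-definable dense linear order without endpoints, possibly on imaginary elements. Write $\overline L\supseteq L$ for the set of its cuts definable with parameters. The order $L$ is \textit{minimal} if each nonempty $\emptyset$-definable subset is dense, and no convex equivalence relation definable with parameters has infinitely many infinite classes. Minimal orders $L,L'$ are \textit{independent} if there is no $\emptyset$-definable monotone bijection between $\overline L$ and $\overline{L'}$.
\end{definition}

\begin{fact}\label{fact:simon}
\begin{enumerate}
\item Since $\Gamma$ is primitive and homogeneous in a finite binary language, each $(V,<_i)$ is minimal.
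\item Let $L_1,\dots,L_k$ be pairwise independent minimal orders and let $B$ be finite. The closure of a $B$-definable subset of $L_1^{m_1}\times\dots\times L_k^{m_k}$ is a boolean combination of inequalities between variables from the same order, and between variables and $B$-definable cuts.
\end{enumerate}
\end{fact}

Part (1) is from \cite[\S 7]{Si}, and is restated in \cite[\S 3]{BS}. Part (2) is \cite[Lemma 3.20 and Proposition 3.34]{Si}, as restated in \cite[\S 2.2]{OS}.

Fix a maximal pairwise independent family $L_1,\dots,L_k$ among the $(V,<_i)$, and call the $\overline{L_j}$ the \textit{lines}. Let $\Cut(B)$ be the finite set of $B$-definable elements of the lines. By transitivity, $\Cut(\emptyset)$ is empty.

\begin{lemma}\label{lem:dense}
Let $\bar c$ be a tuple of distinct elements of the lines, none of them in $\Cut(B)$. The $B$-conjugates of $\bar c$ are dense among the tuples with the same order type over $\Cut(B)$.
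\end{lemma}
\begin{proof}
Adjoin to each $L_j$ the orbits of the entries of $\bar c$ lying in its line. Each orbit is dense: its gaps are the infinite classes of a convex equivalence relation on $L_j$, so there are finitely many, and their endpoints would be $\emptyset$-definable. The enlarged orders are therefore minimal and pairwise independent. Apply Fact \ref{fact:simon}(2) to the set of $B$-conjugates of $\bar c$.
\end{proof}

A \textit{coordinate} is a $\emptyset$-definable map from $V$ to a line. The coordinates form a finite set $\Phi$, and $\Cut(x)=\{f(x):f\in\Phi\}$. Each $<_i$ is induced, up to reversal, by a coordinate. A line may carry several coordinates, as in Example \ref{ex:intervals}. Coordinates are injective, by primitivity. Moreover, distinct points have no coordinate value in common. Otherwise there would be a $\emptyset$-definable map $V\to V$ moving every point in the same direction along $<_1$, and its iterates would contradict $\omega$-categoricity.

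The \textit{order type} of a tuple of points is the ordering of all their coordinates in each line. The order type of a pair is its \textit{position}. The color of a pair determines its position, which determines its orthant. Hence
\begin{equation}\tag{$\star$}\label{star}
\text{each position carries at most two colors, distinguished by their bit.}
\end{equation}

A \textit{$B$-cell} is an orbit on $V\setminus B$ of the pointwise stabilizer of $B$. Two points outside $B$ lie in the same $B$-cell exactly when they have the same colors to all points of $B$. A \textit{box} is a set $\{x: f(x)\in I_f\text{ for all }f\in\Phi\}$, where the $I_f$ are pairwise disjoint nonempty open intervals arranged in the same order as the coordinates of a point. A set is \textit{dense} in a box if it meets every smaller box. Pairs within a box have one position for each \textit{direction} $\rho\in\{+,-\}^\Phi$, which records the comparison in each coordinate. These positions do not depend on the box.

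The next three lemmas show that finite sets define no cuts other than their coordinates.

\begin{lemma}\label{lem:acl}
If $x\notin B$, then no coordinate of $x$ lies in $\Cut(B)$. Hence the $B$-cell of $x$ is dense in every box containing $x$ whose intervals avoid $\Cut(B)$.
\end{lemma}
\begin{proof}
Otherwise $x$ is $B$-definable. Take $B$ minimal with this property, and write $B=B_0\cup\{b\}$. By Lemma \ref{lem:dense}, the $B_0$-cell of $x$ is dense in a box around $x$, whose intervals we may take to avoid $\Cut(b)$. Choose $y<_1x<_1y'$ in this cell and box. The points $y,x,y'$ lie in three different $B$-cells, so they have three different colors to $b$. These colors have the same position, contradicting \eqref{star}. The last statement follows from Lemma \ref{lem:dense}.
\end{proof}

\begin{lemma}\label{lem:drop}
Suppose $x\notin B\cup D$ and $c\in\Cut(B\cup\{x\})\cap\Cut(D)$. Then $c\in\Cut(B)$.
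\end{lemma}
\begin{proof}
We may assume $B\subseteq D$. Write $c=g(x)$, where $g$ is a $B$-definable function on the $B$-cell of $x$. Then $g$ has constant value $c$ on the $D$-cell $Q$ of $x$, and $Q$ is dense in a box $U$. Choose the endpoints of $U$ distinct and outside $\Cut(B)\cup\{c\}$.

Suppose $c\notin\Cut(B)$. By Lemma \ref{lem:dense}, some automorphism $\alpha$ fixing $B$ moves $c$ while moving the endpoints of $U$ only slightly. Then $Q$ and $\alpha Q$ are dense in a common box. In this box, choose pairs with the same direction from $Q\times Q$, from $Q\times\alpha Q$, and from $\alpha Q\times Q$. Comparing values of $g$ shows that no two of these pairs are $B$-conjugate. All their points lie in one $B$-cell, so they have three different colors, contradicting \eqref{star}.
\end{proof}

\begin{lemma}\label{lem:cuts}
For every finite $B$, we have $\Cut(B)=\bigcup_{b\in B}\Cut(b)$.
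\end{lemma}
\begin{proof}
Otherwise there are $B=B_0\cup\{b\}$ and $c\in\Cut(B)$ lying in neither $\Cut(B_0)$ nor $\Cut(b)$. Let $f$ be a coordinate on the line of $c$. Choose a box $U$ with $c\in I_f$ whose intervals avoid $\Cut(B_0)\cup\Cut(b)$, and a $B_0$-cell $P$ dense in $U$. All points of $U$ have the same position relative to $b$. Points of $P\cap U$ whose $f$-values lie on opposite sides of $c$ have different colors to $b$. By \eqref{star}, for $y\in P\cap U$ the bit $by$ takes one value when $f(y)<c$ and the other when $f(y)>c$.

Choose $x,x'\in P\cap U$ with $f(x)<c<f(x')$. We claim that $c\in\Cut(\{b,x,x'\})$. Suppose $\alpha$ fixes $b,x,x'$ and moves $c$. The points $x,x'$ lie in one $(B_0\cup\alpha B_0)$-cell. By Lemma \ref{lem:dense}, this cell contains a point $y$ with $f(y)$ strictly between $c$ and $\alpha c$, and with its other coordinates close to those of $x$. Then $y$ lies in both $P\cap U$ and $\alpha(P\cap U)$, and the two resulting descriptions of the bit $by$ disagree. This proves the claim. Two applications of Lemma \ref{lem:drop}, with $D=B$, now give $c\in\Cut(b)$, a contradiction.
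\end{proof}

A \textit{diagram} is a finite set with a prescribed order type, and with bits prescribed on some of its pairs. To \textit{complete} it is to choose the remaining bits so as to obtain a member of $\KK$ with that order type. Lemmas \ref{lem:dense}, \ref{lem:acl} and \ref{lem:cuts} give the following.

\begin{proposition}\label{prop:amalg}
Let $\bar x$ be a tuple of distinct points outside $B$. The coordinates of the $B$-conjugates of $\bar x$ are dense among the tuples with the same order type over the coordinates of $B$. In particular, a diagram which is the union of two members of $\KK$, with no further bits prescribed, can be completed.
\end{proposition}

We refer to the last statement simply as \textit{amalgamation}.

\section{Patches}\label{sec:patches}

We now restrict cells to boxes, so that only the bits remain to be considered.

\begin{definition}
A \textit{patch} over $B$ is a nonempty intersection of a $B$-cell with a box whose intervals avoid $\Cut(B)$. Two patches over $B$ are \textit{separated} if all the intervals of their two boxes are disjoint.

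For a color $r$, an \textit{$r$-pair} is a pair of color $r$, and an \textit{$r$-sequence} is a sequence $p_1,\dots,p_m$ in which $(p_i,p_j)$ is an $r$-pair whenever $i<j$. A point $y$ \textit{realizes the word} $(p_1y,\dots,p_my)$ on this sequence. It \textit{splits} a pair $(p,q)$ if $py\neq qy$.
\end{definition}

If $X,Y$ are separated, all pairs in $X\times Y$ have the same position. Proposition \ref{prop:amalg} has the following consequences, which we use throughout. A patch is dense in its box, and shrinking the boxes of separated patches does not change which finite configurations occur in them. A union of pairwise separated patches, with each patch named, is homogeneous: extend a partial isomorphism to one more point using the homogeneity of $\Gamma$, and then move that point into the required box. Finally, if points of these patches are added to the base, then the points of a patch with prescribed colors to them again form a patch, provided there are any.

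\begin{remark}\label{rem:two}
If some line carries two coordinates, then the direction $(+,\dots,+)$ carries only one color. Indeed, it has the same orthant as the different position in which, in each line, all coordinates of $x$ precede all coordinates of $y$.
\end{remark}

\subsection{Connectivity}

\begin{definition}
A color is \textit{core} if it occurs in every patch.
\end{definition}

Given finitely many cells, we can conjugate them so that they share a point, and then their intersection is a cell. As every direction occurs in every cell, each direction carries a core color. If $r$ is core and $x\notin A$, then $x$ is the first point of an $r$-pair lying in the $A$-cell of $x$ and in any given box around $x$. It is also the second point of such a pair. We call the other point a \textit{twin} of $x$ over $A$.

\begin{lemma}\label{lem:thin}
Let $r$ be the only core color in its direction $\rho$. Let $X,Y$ be separated patches, and suppose some $y\in Y$ splits an $r$-pair $(p,q)$ of $X$. Then on every $r$-sequence in $X$, every word is realized by a point of $Y$.
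\end{lemma}
\begin{proof}
Some cell has no color of direction $\rho$ other than $r$, and this cell contains an $r$-pair. After conjugating, we may assume it contains $p$ and $q$. Thus $p,q$ lie in a patch $X'\subseteq X$, over a larger base, in which all pairs of direction $\rho$ have color $r$. The points of $X'$ with bit $0$ to $y$ are dense in its box, as are those with bit $1$. So $y$ realizes any given word on some $r$-sequence in $X'$. Now use the homogeneity of $X\cup Y$.
\end{proof}

\begin{proposition}\label{prop:connected}
If a color $t$ occurs in a patch $X$, then the graph formed by the $t$-pairs of $X$ is connected.
\end{proposition}
\begin{proof}
Write $x\sim y$ if $x=y$ or $(x,y)$ has a core color. By the homogeneity of $X$, whether two points lie in the same component depends only on their color. Taking a twin of one end of a $t$-pair shows that points related by $\sim$ lie in the same component. It follows that each component is dense in the box.

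Suppose there are two components. Then every direction occurs between them, so every direction carries one core color and one other color. Moreover, $\sim$ is an equivalence relation on $X$, whose classes are the components. Call a patch \textit{bad} if $\sim$ is an equivalence relation on it with more than one class. A bad patch contains both colors of every direction.

By Remark \ref{rem:two}, each line has one coordinate, so every finite set has a conjugate in any given box. By primitivity, no patch over $\emptyset$ is bad. Take a bad patch $P$ over $B=B_0\cup\{b\}$, with $|B|$ minimal. Let $P_0$ be the patch over $B_0$ that contains $P$ and has the same box. After shrinking this box, let $R\ni b$ be a patch over $B_0$ separated from $P_0$. There is a bit $e$ such that $P=P(b)$, where for $b'\in R$ and $z\in P_0$ we put
\[ P(b')=\{z'\in P_0:b'z'=e\},\qquad R(z)=\{b''\in R: b''z=e\}. \]
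Every $P(b')$ is bad, while $P_0$ is not. So there are $w,z_1,z_2\in P_0$ with $w\sim z_1$, $w\sim z_2$ and $z_1\not\sim z_2$. By homogeneity we may take $z_1,z_2\in P(b)$, and then $w\notin P(b)$.

\medskip
\textit{Case 1. For some $i$, there is $b_1\in R(w)\cap R(z_i)$ with $b_1\sim b$.} Say $i=1$. Since $\sim$ is transitive on $P(b_1)$, we have $z_2\notin P(b_1)$. Let $r$ be the color of $(b,b_1)$, and use a twin to extend this pair to an $r$-sequence $b,b_1,b_2$ in $R(z_1)$. Over $B_0\cup\{z_1\}$, the point $w$ splits $(b,b_1)$. By Lemma \ref{lem:thin}, the patch of $w$ over this base contains points
\[ z\in (P(b)\cap P(b_2))\setminus P(b_1),\qquad z'\in (P(b_1)\cap P(b_2))\setminus P(b). \]
By density, we may take $(z,z')$ in the same direction as $(z_2,w)$. We have $z\sim z_1\sim z'$ inside $P(b_2)$, so $z\sim z'$. Thus $(b,b_1,z,z')$ is isomorphic to $(b,b_1,z_2,w)$. Transferring $z_1$ along this isomorphism gives $y\in P(b)\cap P(b_1)$ with $y\sim z_2$ and $y\sim w$. Inside $P(b_1)$ we obtain $y\sim z_1$, and then inside $P(b)$ we obtain $z_1\sim z_2$, a contradiction.

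\medskip
\textit{Case 2. For both $i$, every $b'\in R(w)\cap R(z_i)$ satisfies $b'\not\sim b$.} The set $R(w)\cap R(z_i)$ is nonempty, as the color of $(w,z_i)$ occurs in $P(b)$. It is therefore dense in the box of $R$. Since $b\in R(z_1)$, it follows that $R(z_1)$ contains the non-core color of every direction, and hence every color. Taking twins of $z_1$ shows that $R(w)\cap R(z_1)$ also contains every color.

Fix a box $U$ inside that of $R$, lying in a single direction from $b$. Choose distinct $b_1,b_2\in U$ with $b_i\in R(w)\cap R(z_i)$. Choose a pair $(b_1',b_2')$ of the same color in $R(w)\cap R(z_1)\cap U$. All four points have the same color to $b$, so $(b,w,b_1',b_2')$ is isomorphic to $(b,w,b_1,b_2)$. Transferring $z_1$ gives $y\in P(b)\cap P(b_1)\cap P(b_2)$ with $y\sim w$. Inside $P(b_i)$ we obtain $y\sim z_i$, and then inside $P(b)$ we again obtain $z_1\sim z_2$.
\end{proof}

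\begin{corollary}\label{cor:split}
Let $X,Y$ be separated patches with both bits occurring between them. Then every pair of distinct points of $X$ is split by some point of $Y$.
\end{corollary}
\begin{proof}
By homogeneity, any $y\in Y$ has both bits to $X$. By Proposition \ref{prop:connected}, it splits a pair of each color occurring in $X$. Apply homogeneity again.
\end{proof}

\subsection{Flexible colors}

\begin{definition}
A core color $r$ is \textit{flexible} if, whenever $X,Y$ are separated patches with both bits occurring between them, both of the words $01$ and $10$ are realized on $r$-pairs of $X$ by points of $Y$.
\end{definition}

\begin{lemma}\label{lem:words}
Let $r$ be flexible, and let $X,Y$ be separated patches with both bits occurring between them. On every $r$-sequence in $X$, every word is realized by a point of $Y$.
\end{lemma}
\begin{proof}
All $r$-sequences of a given length are isomorphic. We show by induction on the word $u$ that $u0$ and $u1$ are both realized. For the empty word this is the hypothesis. Suppose it holds for $u$, and add an $r$-sequence of length $|u|$ to the base. The points of $X$ extending the sequence form a patch, as do the points of $Y$ realizing $u$, and both bits occur between these patches. Flexibility gives $u01$ and $u10$, and twins give $u00$ and $u11$.
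\end{proof}

The next lemma extends flexibility from one splitting point to two.

\begin{lemma}\label{lem:twopoints}
Let $r$ be flexible. Let $X,D,D'$ be pairwise separated patches over $B$, and let $d\in D$ and $d'\in D'$. For any $p_0,q_0\in X$, there is an $r$-pair $(p,q)$ in $X$ such that $p$ has the same bits to $d,d'$ as $p_0$, and $q$ has the same bits to $d,d'$ as $q_0$.
\end{lemma}
\begin{proof}
If $p_0,q_0$ agree on $d$ or on $d'$, add that point to the base and use flexibility or a twin. Otherwise, let $X_{ij}$ be the set of points of $X$ with bits $i,j$ to $d,d'$. After renaming bits, we seek an $r$-pair in $X_{10}\times X_{01}$, knowing that both sets are nonempty.

By flexibility and homogeneity, each $p\in X_{10}$ begins an $r$-pair $(p,q)$ with $qd=0$. This suffices if $X_{00}$ is empty. Similarly, each $q\in X_{01}$ ends an $r$-pair $(p,q)$ with $pd=1$, which suffices if $X_{11}$ is empty. So assume all four sets are nonempty, and that the required pair does not exist. Put $u=dd'$. By homogeneity, for all $a\in D$ and $a'\in D'$ with $aa'=u$, and all $r$-pairs $(p,q)$ in $X$,
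\begin{equation}\label{eq:imp}
pa=1,\ \ qa=0,\ \ qa'=1\quad\Longrightarrow\quad pa'=1.
\end{equation}

Over $B\cup\{d'\}$, consider the patches $X_j=\{p\in X:pd'=j\}$ and $D_u=\{a\in D:ad'=u\}$. Both bits occur between $D_u$ and each $X_j$. By Lemma \ref{lem:words}, there are $a_1,a_2\in D_u$ realizing the words $1010$ and $0101$ on an $r$-sequence $p_1,\dots,p_4$ in $X_1$.

Now work over $B\cup\{a_1,a_2\}$. Let $Z$ and $Z'$ be the patches of points of $X$ whose bits to $a_1,a_2$ are $1,0$ and $0,1$ respectively. Let $D''\ni d'$ be the patch of points of $D'$ with bit $u$ to both $a_1$ and $a_2$. The sequence $p_1,p_2,p_3$ and homogeneity show that every $r$-pair $(p,p')$ in $Z$ lies in an $r$-sequence $p,q,p'$ with $q\in Z'$. For $a'\in D''$, apply \eqref{eq:imp} first with $a_2$ and then with $a_1$ to get
\[ p'a'=1\ \Longrightarrow\ qa'=1\ \Longrightarrow\ pa'=1. \]
So $D''$ does not realize $01$ on $r$-pairs of $Z$. By flexibility, only one bit occurs between $Z$ and $D''$, and this bit is $p_1d'=1$. Using $p_2,p_3,p_4$, the same holds for $Z'$. Hence $Z\cup Z'\subseteq X_1$, which says that no point of $X_0$ splits $(a_1,a_2)$. This contradicts Corollary \ref{cor:split} for the patches $D_u$ and $X_0$.
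\end{proof}

\section{Classification}\label{sec:class}

We first deal with the case where Lemma \ref{lem:twopoints} is unavailable. Here the edge relation encodes a tournament which is a linear order on small cells.

\begin{proposition}\label{prop:rigid}
Suppose there is no flexible color. Then $\Gamma$ is an ordered local order, or $\KK$ is standard with no Henson constraints.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:split} and Lemma \ref{lem:thin}, every direction carries two core colors. By Remark \ref{rem:two}, each line has one coordinate. We delete any order that equals or reverses an earlier one. Then positions, directions and orthants are the same thing, and all colors are core.

Let $r$ be a color of direction $\rho$, and let $X,Y$ witness that it is not flexible. Say $Y$ does not realize $10$ on $r$-pairs of $X$. If $r$ were not transitive on $X$, then every pair in $X$ of the other color of direction $\rho$ would be joined by a path of two $r$-pairs. Then $10$ would be realized on no pair of direction $\rho$. This is impossible, since for a fixed $y\in Y$ both bits are dense in $X$. So $r$ is transitive on $X$, and hence on its cell. Intersecting conjugates of such cells, we obtain a cell $P$ on which every color is transitive.

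Fix a direction $\rho$. Take separated patches $X,Y$ of $P$ such that all pairs in $X\times Y$ have direction $\rho$. Both bits occur between any two such patches. For $p,q\in X$, write $p\preceq q$ if $py\leq qy$ for all $y\in Y$. This relation depends only on the color of $(p,q)$, and is a partial order by Corollary \ref{cor:split}. If $(p,q)$ has direction $\rho$, transitivity of colors gives $p\preceq q$ when $pq=0$, and $q\preceq p$ when $pq=1$.

Suppose some color consists of incomparable pairs. Take separated patches $X',S$ inside $X$, with $X'\times S$ in direction $\rho$, and a pair $(p,q)$ of that color in $X'$. By Corollary \ref{cor:split}, some $s\in S$ splits it, say $ps=0$ and $qs=1$. Then $p\preceq s\preceq q$, a contradiction. So $\preceq$ is a linear order. By density of both bits to a fixed $y\in Y$, each direction contains both increasing and decreasing pairs for $\preceq$. The colors of the increasing pairs therefore define a tournament $\to$ on $V$ which is transitive on $P$. After switching, $x<_1y$ are joined by an edge exactly when $x\to y$.

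We claim that if $A\in\KK$ and $p\to q$ are consecutive in $(A,<_i)$, then interchanging them in $<_i$, while keeping $\to$ and the other orders, gives a member of $\KK$. Take $A\subseteq V$. The color of $(p,q)$ occurs in $P$, so $p,q$ lie in a $D$-cell on which $\to$ is transitive, for some finite $D$. Let $m$ be a twin of $p$ over $(A\cup D)\setminus\{p\}$, with $p\to m$, lying on the side of $p$ away from $q$ in $<_i$. Then $m\to q$, and $p,q$ are consecutive for $<_i$ in $A\cup D\cup\{m\}$. Amalgamate $p$ and $q$ again over the other points of this set, with $<_i$ reversed on them. The points $p,m,q$ still lie in the same $D$-cell, so $p\to q$ in the amalgam. This proves the claim.

Thus $\KK$ consists of the tournaments in the age of $(V,\to)$, equipped with arbitrary linear orders. It follows that this age is an amalgamation class. By Lachlan's theorem \cite{La}, an amalgamation class of tournaments with arbitrarily large members consists of the linear orders, of the local orders, or of all finite tournaments. In the second case $\Gamma$ is an ordered local order. In the other two, $\KK$ is defined by structures with at most three points.
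\end{proof}

The following is the main step in the remaining case.

\begin{lemma}\label{lem:cycle}
Suppose there is a flexible color. Consider a diagram on $B\cup\{x,x',y,y'\}$ in which all bits except $xx'$ and $yy'$ are prescribed. Assume that
\[ B\cup\{x,y\},\quad B\cup\{x,y'\},\quad B\cup\{x',y\},\quad B\cup\{x',y'\} \]
belong to $\KK$, and that the subdiagram on $\{x,x',y,y'\}$ can be completed. Then the whole diagram can be completed.
\end{lemma}
\begin{proof}
Let $r$ be flexible. We use induction on $|B|$, writing $B=B_0\cup\{z\}$, and suppose that the diagram has no completion. All structures below include $B_0$, which we omit from the notation. When a vertex is replaced by an $r$-pair, both new points lie in a small box around it, so the order type is always determined.

Say that a set $S$ \textit{allows} the bit $v$ for $yy'$ if $S\cup\{y,y'\}$ belongs to $\KK$ when $yy'=v$. Say that it \textit{forces} $v$ if it allows only $v$. We use the same terms for $xx'$. By amalgamation, each of $\{x,z\}$ and $\{x',z\}$ allows a bit for $yy'$. If they allowed a common bit, one more amalgamation would complete the diagram. So they force opposite bits. Likewise, $\{y,z\}$ and $\{y',z\}$ force opposite bits for $xx'$.

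\medskip
\textit{Case 1. Each of $x$ and $x'$ allows both bits for $yy'$.} Apply flexibility over $B_0\cup\{x\}$. It lets us replace $y$ in $\{x,y,y'\}$ by an $r$-pair $(y_0,y_1)$ with $y_0y'=0$ and $y_1y'=1$. The same holds with $x'$ in place of $x$. Amalgamating over $\{y_0,y_1,y'\}$ gives a bit $u$ for $xx'$ such that $\{x,x',y,y'\}$ belongs to $\KK$ with $xx'=u$, for both values of $yy'$. Fix $xx'=u$.

Give $yy'$ the bit forced by $\{x,z\}$, and amalgamate $\{x,x',y,y'\}$ with $\{x,y,y',z\}$. This yields a point $z_1$ that has the bits of $z$ to every vertex except possibly $x'$. Using the bit forced by $\{x',z\}$, we likewise obtain $z_2$, which has the bits of $z$ to every vertex except possibly $x$.

Both $\{y,x,x',z_1\}$ and $\{y,x,x',z_2\}$ belong to $\KK$. By Lemma \ref{lem:twopoints} over $B_0\cup\{y\}$, so does $\{y,x,x',z_1,z_2\}$ with $(z_1,z_2)$ an $r$-pair. The same holds with $y'$ in place of $y$. Amalgamating these two structures gives a bit for $yy'$ allowed by both $\{x,z_1\}$ and $\{x',z_2\}$. It is then allowed by both $\{x,z\}$ and $\{x',z\}$, a contradiction.

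\medskip
\textit{Case 2. Otherwise.} Since Case 1 applies equally to the other diagonal, we may name the vertices so that $x'$ alone forces $yy'=v$ and $y'$ alone forces $xx'=u$. Then $\{x,z\}$ does not allow $v$, and $\{y,z\}$ does not allow $u$. By induction, $\{x,x',y,y'\}$ has a completion, which must use the bits $u$ and $v$. Fix these bits.

We now vary the bits from $z$ to these four vertices. A \textit{pattern} labels some of the four vertices, by $1$ if the bit to $z$ is as in the diagram and by $0$ if it is changed. It is \textit{realized} if the labeled vertices and $z$ then form a member of $\KK$. We know the following.
\begin{enumerate}
\item[(i)] The all-$1$ pattern is realized on each of $\{x,y\}$, $\{x,y'\}$, $\{x',y\}$, $\{x',y'\}$.
\item[(ii)] The all-$1$ pattern is not realized on $\{x,y,y'\}$ or on $\{x,y,x'\}$.
\item[(iii)] The union of two compatible realized patterns is realized, provided that both label $x'$ and the only pair left to amalgamate is $yy'$, or that both label $y'$ and the only pair left is $xx'$.
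\end{enumerate}
Here (iii) holds because the missing bit is forced. Amalgamating $\{x,y,z\}$ with $\{x,x',y,y'\}$ and using (ii), we see that $(x,y,x',y')=(1,1,0,0)$ is realized.

Suppose $(x',y')=(0,1)$ is realized. Combining it with $(x,y')=(1,1)$ and then with $(x,y,x')=(1,1,0)$ gives $(x,y,x',y')=(1,1,0,1)$, contrary to (ii). Suppose $(x',y')=(1,0)$ is realized. Combining it with $(y,x')=(1,1)$ and then with $(x,y,y')=(1,1,0)$ gives $(x,y,x',y')=(1,1,1,0)$, again contrary to (ii). So the patterns realized on $(x',y')$ are exactly $(0,0)$ and $(1,1)$.

Take pairwise separated patches $X',Y',Z$ over $B_0$ around $x',y',z$. Both bits occur between $X'$ and $Z$. Let $x''\in X'$ be a twin of $x'$ over $B_0\cup\{y'\}$. Each point of $Z$ gives $x'$ and $x''$ the same label as $y'$, and so does not split them. This contradicts Corollary \ref{cor:split}.
\end{proof}

We can now prove Theorem \ref{thm:main}. The structures it lists were shown to be homogeneous in \S 2, so only the following remains.

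\begin{theorem}\label{thm:final}
Either $\Gamma$ is an ordered local order or $\KK$ is standard.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:rigid}, we may assume there is a flexible color. Let $\TT$ consist of the finite $n$-ordered graphs whose substructures with at most three points lie in $\KK$. Colors determine positions, and transitivity involves only three points, so every member of $\TT$ has an order type. Let $\FF$ be the set of minimal members of $\TT\setminus\KK$, and let $H$ be the set of colors occurring in them. Members of $\FF$ have at least four points, and $\KK$ consists of the members of $\TT$ that embed none of them.

Call a color \textit{forced} if it is the only solution, in its position, of some two-point problem in $\KK$. We claim that no color of $H$ is forced. Suppose $F\in\FF$ contains a pair $(x,x')$ of color $t$, and that $t$ is forced by a problem $D\cup\{x\}$, $D\cup\{x'\}$. Write $F\setminus\{x,x'\}=\{a_1,\dots,a_m\}$ and $D=\{d_1,\dots,d_l\}$, with these sets disjoint, and choose a common order type on $F\cup D$.

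We choose the bits $a_id_j$ in lexicographic order so that $\{a_1,\dots,a_i,d_1,\dots,d_j\}$ belongs to $\KK$ together with $x$, and also together with $x'$. This condition holds when $i=0$ or $j=0$. For the inductive step, apply Lemma \ref{lem:cycle} to the base $\{a_1,\dots,a_{i-1},d_1,\dots,d_{j-1}\}$ and the diagonals $xx'$ and $a_id_j$. The four required structures lie in $\KK$ by the cases $(i,j-1)$ and $(i-1,j)$. The subdiagram on $\{x,x',a_i,d_j\}$ is completed by giving $(x,x')$ the color $t$ and amalgamating two triangles. At the end, amalgamate $x$ and $x'$ over all the $a_i$ and $d_j$. The set $D$ forces the color $t$, so $F\in\KK$, a contradiction.

Let $t\in H$. As $t$ is not forced, its position carries a second color $t^*$, and replacing $t$ by $t^*$ on a pair of a member of $\KK$ gives a member of $\KK$. Also $t^*\notin H$, since a member of $\FF$ with a pair of color $t^*$ would show that $t$ is forced.

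Finally, take a two-point problem $A\cup\{x\}$, $A\cup\{x'\}$ in $\TT$, and choose a common order type. For each $a\in A$, consider the set of bits for $xx'$ that put $\{a,x,x'\}$ in $\KK$. These sets are nonempty and intersect pairwise, by amalgamation over at most two points. As there are only two bits, they have a common element. This gives a solution in $\TT$, and if its color $t$ lies in $H$, then $t^*$ is a solution outside $H$. So $\KK$ is standard.
\end{proof}

For one order, we recover the primitive structures on Cherlin's list \cite{ChI}.

\begin{corollary}
Up to complementing the graph, a primitive homogeneous ordered graph is the rational order with no edges, the generic permutation, the generic linear extension of the generic partial order, the ordered local order, the generic ordered $K_m$-free graph for some $m\geq3$, or the generic ordered graph.
\end{corollary}
\begin{proof}
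There is just one coordinate, since two would give three positions with $x<y$. Assume both bits occur. If no color is flexible, the proof of Proposition \ref{prop:rigid} identifies $\Gamma$ as a structure on the list. Otherwise, we may assume that non-edges are flexible.

Describe a triangle $x<y<z$ by the word $(xy,yz,xz)$. By flexibility and twins, every triangle with $xy=0$ or $yz=0$ occurs. By amalgamation, at least one of $110$ and $111$ occurs. If $110$ is forbidden, then the increasing edges form a partial order. Both bits are then forced, so there are no Henson constraints. If $111$ is forbidden, then the bit $0$ is forced, so Henson constraints could only be cliques, and $\KK$ consists of the ordered triangle-free graphs. If no triangle is forbidden, then the Henson constraints, if any, are all cliques or all independent sets.
\end{proof}

\end{document}
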